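\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\Large\textbf{Online Learning of Short-Range Interactions from a Single Particle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
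\maketitle

\begin{abstract}
We prove that the pair potential of a fluid of interacting Brownian particles can be learned from one particle. The data are noisy positions of a single tracer, recorded at an arbitrary fixed time lag. All other particles are hidden. We construct an online nonparametric estimator which is consistent uniformly in the number of particles and the volume, at every density and temperature, in every dimension $d\ge2$. The potential is superstable, has finite range, and may be singular at the origin. No mean-field approximation is made, and no convexity, mixing or identifiability condition is assumed. It follows that, in the thermodynamic limit, different potentials produce mutually singular laws for the tracer. For potentials with a repulsive core, such as a smoothly truncated Lennard-Jones potential, we show further that the tracer recovers the time average of every bounded local observable of the hidden particles. The results are qualitative: no convergence rate is obtained.
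\end{abstract}

\section{Introduction}

Statistical inference for interacting particle systems (IPSs) goes back to Kasonga \cite{kasonga}, and has grown quickly in recent years \cite{dmh,skpp,yao}. Most of the theory assumes that every particle can be seen. Experiments often provide much less. In single-particle tracking, one labelled particle is recorded, at a fixed frame rate and with localisation error, as it moves through a medium which is itself invisible \cite{mason}.

Sharrock, Kantas and Pavliotis \cite{skp1} asked whether an IPS can be learned online from one particle, or from a few. For mean-field systems they gave an estimator which uses three particles, and later one which uses a single particle \cite{skp2,skp3}. These methods are parametric and use continuous, noiseless observations. Their analysis requires a unique equilibrium, and recovers the true parameter under a curvature or identifiability hypothesis as the number of particles $N$ tends to infinity. Nonparametric models and partial observations are listed as open directions in \cite{skp1}.

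These methods rest on propagation of chaos: every particle feels the same deterministic field, and a few particles suffice to sample it. Liquids and colloidal suspensions are not of this kind. Their forces are strong and short-ranged, so a particle is correlated with its neighbours however large $N$ is. Two labelled particles interact for only a fraction $O(1/N)$ of the time. The fluid may also undergo phase transitions, so that no mixing estimate uniform in $N$ can be expected.

This leaves a basic question. Does the motion of one particle determine the forces in a macroscopic fluid, and can they be learned in a time that does not depend on the size of the fluid? We show that the answer to both parts is yes.

\subsection{Contributions}

\paragraph{Methodology.} We identify a random field, generated by the hidden particles, which the tracer can probe. Every bounded Lipschitz function of this field has an approximately unbiased estimator, conditionally on the hidden configuration, built from finitely many tracer increments. The same estimator works for all potentials in the model class and all system sizes. Our algorithm keeps running averages of such statistics, and uses them to detect the occasions on which two isolated particles pass near the tracer.

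\paragraph{Theory.} We prove that the algorithm is consistent uniformly in $N$ (Theorem~\ref{thm:main}). Identifiability in the thermodynamic limit is a consequence (Corollary~\ref{cor:sing}). When the potential has a repulsive core, the tracer also recovers the hidden local structure, including the radial distribution function and its higher-order analogues (Theorem~\ref{thm:local}).

\subsection{Related Work}

\paragraph{Inference from Few Particles.} Besides \cite{skp1,skp2,skp3}, estimators based on a single trajectory have been proposed in \cite{gcl,pz1,pz2}. All of them concern mean-field models. There a stationary particle sees only the sum of the confining force and the averaged interaction force, and the two cannot in general be separated in the limit \cite{pz2,yao}. Our model has a different scaling, so our theorems neither contain nor follow from these results.

\paragraph{Inverse Problems for Fluids.} Henderson's theorem \cite{henderson}, made rigorous in the thermodynamic limit in \cite{fhj}, states that the density and the radial distribution function determine the pair potential. This result, the inversion formula of \cite{fkt}, and the practical methods of \cite{stones,king} all use joint information on several interacting particles. Corollary~\ref{cor:sing} is a counterpart which uses one particle only. The probabilistic theory of a tagged particle in a Gibbs state has concentrated on the forward problem, notably the invariance principle \cite{osada,cfg}. Reconstruction from a single path has been studied for static environments and sceneries \cite{ae,gross}. In our setting the environment moves, and is pushed by the tracer. We know of no earlier identifiability or consistency theorem for this setting.

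\paragraph{Techniques.} Several of our tools are borrowed. We use Davies' exponential tilting \cite{davies}, the forward--backward decomposition of Lyons and Zheng \cite{lz}, and spectral calculus for low-frequency data as in \cite{ghr}. Studying the algebra generated by the accessible operators is familiar from quantum system identification \cite{by}. Our recurrence argument is a relative of the one-block estimate \cite{gpv}, and our support argument is a nonlinear analogue of the Titchmarsh--Lions theorem.

\subsection{Paper Organisation}
Section~\ref{sec:prelim} describes the model and the data. Section~\ref{sec:method} constructs the estimator, and Section~\ref{sec:theory} states the results. Section~\ref{sec:concl} discusses what remains open. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $d\ge2$. We write $B(z,r)$ for an open ball and $B_r=B(0,r)$. The torus $(\R/L\mathbb Z)^d$ is identified with $[-L/2,L/2)^d$. The norm $\|\cdot\|$ is that of $L^2(\pi)$, where $\pi$ is defined below. Constants $c,C>0$ may depend on the model class and on objects fixed earlier in an argument. They never depend on the particular potential, the number of particles or the volume.

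\subsection{The Model}
We consider $N+1$ particles on the torus of side $L$, evolving according to
\begin{equation}\label{eq:ips}
\dd x^i_t=-\sum_{j\ne i}\nabla\phi(x^i_t-x^j_t)\,\dd t+\sqrt2\,\dd w^i_t,\qquad i=0,\dots,N,
\end{equation}
where the $w^i$ are independent Brownian motions. There is no factor $1/N$ in front of the force. The diffusion coefficient is known, and the inverse temperature is absorbed into $\phi$. Let $\Phi=\sum_{i<j}\phi(x^i-x^j)$, and let $Z_q$ be the integral of $e^{-\Phi}$ over $q$ particles, with $Z_0=1$. The system starts from the Gibbs measure $Z_{N+1}^{-1}e^{-\Phi}\dd x$.

Particle $0$ is the \emph{tracer}. Its displacement since time $0$, lifted to $\R^d$, is denoted by $X_t$. For a fixed lag $\delta>0$, we observe only
\[
Y_n=X_{n\delta}+\xi_n,\qquad n=0,1,2,\dots,
\]
where the $\xi_n$ are measurement errors. We write $\Delta Y_n=Y_n-Y_{n-1}$.

\subsection{The Environment Process}
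The hidden state is $\eta_t=(x^j_t-x^0_t)_{j=1}^N$. It takes values in the set $\Omega$ of configurations $\eta=(y_1,\dots,y_N)$ for which $0,y_1,\dots,y_N$ are distinct. It is a diffusion, reversible with respect to
\[
\pi(\dd\eta)=L^dZ_{N+1}^{-1}e^{-\Phi(0,y_1,\dots,y_N)}\dd\eta .
\]
Its generator $\cL$ is the restriction of $\sum_{i=0}^N(\Delta_i-\nabla_i\Phi\cdot\nabla_i)$ to translation-invariant functions. We denote its semigroup by $P_t$, and its carr\'e du champ and Dirichlet form by
\[
\Gamma(g)=\sum_{j=1}^N|\nabla_jg|^2+\Big|\sum_{j=1}^N\nabla_jg\Big|^2,\qquad \cE(g)=\int\Gamma(g)\,\dd\pi .
\]
We write $\mathsf n(\Lambda)$ for the number of $y_j$ in $\Lambda$, and $\eta\cap\Lambda$ for the unlabelled set of these points.

\subsection{Model Assumptions}

\begin{assumption}\label{ass:pot}
The class $\Theta$ of potentials is a compact subset of $C^3(\R^d\setminus\{0\})$, for the topology of locally uniform convergence of derivatives. There are constants $R\ge1$ and $c_0,C_0>0$ such that every $\phi\in\Theta$ is even, vanishes for $|x|>R$, and is superstable: for all distinct $z_1,\dots,z_q\in\R^d$,
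\begin{equation}\label{eq:ss}
\sum_{i<j}\phi(z_i-z_j)\ge c_0\,\#\{i<j:|z_i-z_j|\le1\}-C_0q .
\end{equation}
\end{assumption}

We fix a metric $\dist$ for the topology of $\Theta$. Condition \eqref{eq:ss} is Ruelle's \cite{ruelle}, and implies $\phi\not\equiv0$ and $\phi\ge-2C_0$. It holds for non-negative potentials which are bounded away from zero near the origin, and for smoothly truncated Lennard-Jones potentials at any temperature. The class $\Theta$ may be infinite-dimensional, and its members need not be radial. No regularity is required at the origin.

\begin{assumption}\label{ass:noise}
The $\xi_n$ are i.i.d.\ and independent of the particles. Their characteristic function is known and has no zeros.
\end{assumption}

Gaussian errors and exact observations are both allowed. Assumptions~\ref{ass:pot} and~\ref{ass:noise} are in force from now on. For $\rho\ge1$, we consider the family of \emph{systems}
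\[
\cS=\cS(\rho)=\big\{(\phi,N,L):\ \phi\in\Theta,\ N\ge2,\ L\ge100R,\ \rho^{-1}\le N/L^d\le\rho\big\}.
\]
Neither $N$ nor $L$ is known to the observer.

\section{Methodology}\label{sec:method}

\subsection{The Hidden Field}
Given finitely many distinct points $y_j$, put $b_j=\sum_{k\ne j}\nabla\phi(y_j-y_k)$. Their \emph{field} is the function
\begin{equation}\label{eq:u}
u(x)=\frac14\Big|\sum_j\nabla\phi(x-y_j)\Big|^2+\sum_j\Big(\frac14|\nabla\phi|^2-\Delta\phi-\frac12b_j\cdot\nabla\phi\Big)(x-y_j),
\end{equation}
defined for $x\notin\{y_j\}$. Expanding the squares shows that $u(x)$ is the change in
\[
e^{\Phi/2}\sum_i\Delta_ie^{-\Phi/2}=\sum_i\Big(\frac14|\nabla_i\Phi|^2-\frac12\Delta_i\Phi\Big)
\]
when a particle is added at $x$. It depends only on the points within distance $2R$ of $x$. The field of a single point at the origin is
\[
p_\phi=\tfrac12|\nabla\phi|^2-\Delta\phi=2\,\Delta\psi/\psi,\qquad \psi=e^{-\phi/2}.
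\]
Let $D=B_{20R}$. For the hidden configuration $\eta$, we set
\[
v_x=u(x)-u(0),\qquad V=(\arctan v_x)_{x\in D}\in L^2(D).
\]
Thus $V$ is a function of $\phi$ and $\eta\cap B_{22R}$.

\subsection{Probing the Field}
Let $F$ be a real function of $\eta$, which may also depend on the system. We call $F$ \emph{estimable} if, for every $\eps>0$, there are an integer $m$ and a real trigonometric polynomial $f$ on $(\R^d)^m$ such that
\begin{equation}\label{eq:est}
\sup_{\cS}\big\|\,\E[f(\Delta Y_1,\dots,\Delta Y_m)\mid\eta_0]-F(\eta_0)\big\|\le\eps .
\end{equation}
Here the frequencies of $f$ are arbitrary real vectors, and the same $f$ must serve for every system.

We will show that Lipschitz functions of $V$ are estimable. The mechanism is as follows. Weighting the data by $\exp(x\cdot X_\tau/2\tau-|x|^2/4\tau)$, with $\tau$ small, selects the paths on which the tracer jumps by $x$ while the other particles stay still. We compare two experiments: the tracer jumps by $x$, waits for a short time and jumps back; or it simply waits. To first order in the waiting time, the two differ by $v_x$. Reversibility allows these short-time experiments to be synthesised from data at lag $\delta$.

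\subsection{The Algorithm}
The field of a dense configuration is a complicated function of $\phi$. We therefore look for a pattern that can be read without ambiguity: two separate bumps of the same shape. Let $z_*=7Re_1$. For $\theta\in\Theta$, define
\[
\cT_\theta=\Big\{\arctan\big(p_\theta(\cdot-a_+)+p_\theta(\cdot-a_-)\big):\ |a_+-z_*|\le R,\ |a_-+z_*|\le R\Big\}\subset L^2(D).
\]
Let $A$ be the event that $B_{22R}$ contains exactly two hidden particles, one in $B(z_*,R)$ and the other in $B(-z_*,R)$. On $A$ we have $V\in\cT_\phi$.

Given an accuracy $\eps$, cover $\Theta$ by closed balls $\Theta_1,\dots,\Theta_{k_*}$ of radius $\eps/2$, with centres $\theta_k\in\Theta$. For a tolerance $\alpha>0$, set
\begin{equation}\label{eq:Fk}
F_k=\Big(1-\alpha^{-1}\operatorname{dist}_{L^2(D)}\big(V,\textstyle\bigcup_{\theta\in\Theta_k}\cT_\theta\big)\Big)_+ .
\end{equation}
Choose trigonometric polynomials $f_k$ which estimate the $F_k$ in the sense of \eqref{eq:est}, with a common $m$. Starting from $\bar f_k^0=0$, update
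\begin{equation}\label{eq:alg}
\bar f_k^{\,n+1}=\bar f_k^{\,n}+\frac1{n+1}\Big(f_k(\Delta Y_{n+1},\dots,\Delta Y_{n+m})-\bar f_k^{\,n}\Big),
\end{equation}
and let $\theta^{(n)}$ be the centre $\theta_k$ for which $\bar f_k^{\,n}$ is largest, with ties broken in a fixed order. The algorithm stores $k_*$ averages and the last $m$ increments.

\section{Theoretical Results}\label{sec:theory}

\subsection{Preliminary Results}
The analysis rests on three propositions. The first says that the tracer can probe the field.

\begin{proposition}\label{prop:probe}
For every bounded Lipschitz function $G:L^2(D)\to\R$, the function $G(V)$ is estimable.
\end{proposition}

The second says that a fluid with potential $\phi$ cannot imitate the pattern of another potential.

\begin{proposition}\label{prop:rigid}
For all $\eps,\beta>0$ there is $\alpha>0$ such that, for every system in $\cS$,
\[
\pi\big(\operatorname{dist}_{L^2(D)}(V,\cT_\theta)\le\alpha\ \text{ for some $\theta\in\Theta$ with }\dist(\theta,\phi)\ge\eps\big)\le\beta .
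\]
\end{proposition}

The third says that the true pattern keeps appearing. It takes the place of a mixing assumption.

\begin{proposition}\label{prop:rec}
For every $\beta>0$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$,
\[
\sup_\cS\P\Big(\frac1n\sum_{l<n}\one_A(\eta_{l\delta})<c\Big)\le\beta .
\]
\end{proposition}

\begin{proof}
See Appendices~\ref{app:probe}, \ref{app:rigid} and~\ref{app:rec}, respectively.
\end{proof}

\subsection{Main Results}

\subsubsection{Uniform Consistency}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:pot} and~\ref{ass:noise} hold.
\begin{enumerate}
\item[(i)] For every $\eps>0$ and $\rho\ge1$, one can choose $\alpha$, the polynomials $f_k$ and an integer $n_0$ so that the algorithm \eqref{eq:alg} satisfies
\[
\sup_{n\ge n_0}\ \sup_{(\phi,N,L)\in\cS(\rho)}\P\big(\dist(\theta^{(n)},\phi)>\eps\big)\le\eps .
\]
\item[(ii)] There is an online estimator $\hat\phi_n=\hat\phi_n(Y_0,\dots,Y_n)$, depending only on $\Theta$, $\delta$ and the law of the errors, such that for every $\eps>0$ and $\rho\ge1$,
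\[
\lim_{n\to\infty}\ \sup_{(\phi,N,L)\in\cS(\rho)}\P\Big(\sup_{n'\ge n}\dist(\hat\phi_{n'},\phi)>\eps\Big)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
The supremum over $N$ is inside the limit. The observation time needed for a given accuracy is therefore bounded independently of the size of the fluid, and may be far shorter than its relaxation time. There is also no bias at finite $N$. The limit in (ii) remains zero for initial laws whose relative entropy with respect to the Gibbs measure is at most a constant $H$. Indeed, an event of equilibrium probability $p$ then has probability at most $(H+\log2)/\log(1/p)$.
\end{remark}

\subsubsection{Identifiability in the Thermodynamic Limit}
By \eqref{eq:davies} below, the laws of $(\Delta Y_n)_{n\ge1}$ form a tight family over $\cS$. They thus have limit points as $N,L\to\infty$, which need not be unique or ergodic.

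\begin{corollary}\label{cor:sing}
Let $Q$ and $Q'$ be weak limits of the laws of $(\Delta Y_n)_{n\ge1}$ along two sequences of systems in $\cS$, with potentials $\phi$ and $\phi'$ respectively. If $\phi\ne\phi'$, then $Q$ and $Q'$ are mutually singular.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The two sequences may have different densities, so a change of potential cannot be masked by a change of density.

\subsubsection{Recovery of the Hidden Structure}
Our last result concerns potentials with a repulsive core.

\begin{assumption}\label{ass:core}
As $z\to0$, we have $\inf_{\phi\in\Theta}p_\phi(z)/(1+|\nabla\phi(z)|)\to\infty$.
\end{assumption}

This holds for cores of the form $|z|^{-s}$ with $s>0$, and for the Lennard-Jones core, because $|\nabla\phi|^2$ dominates $\Delta\phi$.

\begin{theorem}\label{thm:local}
Suppose that Assumptions~\ref{ass:pot}, \ref{ass:noise} and~\ref{ass:core} hold. Then every bounded measurable function $F$ of the point set $\eta\cap B_R$ is estimable. Consequently, for every $\eps>0$ there are a trigonometric polynomial $f$ and a constant $C$ such that, for all $n\ge1$,
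\[
\sup_\cS\ \E\Big|\frac1n\sum_{l<n}f(\Delta Y_{l+1},\dots,\Delta Y_{l+m})-\frac1n\sum_{l<n}F(\eta_{l\delta}\cap B_R)\Big|^2\le\eps+\frac Cn .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
Since $R$ is only an upper bound for the range, it can be taken as large as we wish. The theorem compares the estimator with the time average that would be recorded by an observer who could see the neighbours of the tracer. This remains the right target when phases coexist and the tracer visits only one of them.
\end{remark}

\section{Conclusion}\label{sec:concl}
One particle, observed with noise at a fixed frame rate, determines the pair potential of an equilibrium fluid, uniformly in the size of the fluid. With a repulsive core, it also determines the local arrangement of the particles that are never seen.

The construction shows that learning is possible, but it is not a practical algorithm as it stands. The statistics $f_k$ come from successive approximations whose cost we have not bounded, and the event $A$ is very rare in a dense liquid. Finding the optimal rates is the main open problem. Our proofs also use reversibility, finite range and $d\ge2$. They do not cover kinetic Langevin dynamics, potentials with long tails, or single-file motion.

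\appendix

\section{Existing Results}\label{app:existing}

\paragraph{The dynamics.} The drift in \eqref{eq:ips} is locally Lipschitz away from collisions. The solution up to the first collision is the reversible diffusion associated with the closure of $\cE$ on $C_c^\infty(\Omega)$; see \cite{fot}. The collision set has codimension $d\ge2$ and $e^{-\Phi}$ is bounded. Logarithmic cutoffs therefore give compactly supported functions $0\le\chi_n\le1$ with $\chi_n\to1$ and $\cE(\chi_n)\to0$. Hence $1\in\operatorname{Dom}(\cE)$ and $\cE(1)=0$, so that almost surely no collision occurs. The same cutoffs show that $\operatorname{Dom}(\cE)$ contains every bounded $C^1$ function with bounded $\Gamma$. The spectral theorem gives
\begin{equation}\label{eq:spec}
\cE(P_tg)\le\|g\|^2/t,\qquad \E|g(\eta_t)-g(\eta_0)|^2\le2t\,\cE(g).
\end{equation}

\paragraph{The Lyons--Zheng decomposition \cite{lz}.} For $\chi\in C^2(\Omega)$, let $M_s=\chi(\eta_s)-\chi(\eta_0)-\int_0^s\cL\chi(\eta_{s'})\,\dd s'$. Let $\hat M$ be the same functional of the path reversed at time $t$. Under the stationary law each is a local martingale in its own filtration, with bracket $2\int\Gamma(\chi)$, and
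\[
2(\chi(\eta_t)-\chi(\eta_s))=M_t-M_s-\hat M_{t-s}.
\]
If $\Gamma(\chi)\le C$, the exponential martingale inequality yields
\begin{equation}\label{eq:lz}
\P\Big(\sup_{s\le t}|\chi(\eta_t)-\chi(\eta_s)|\ge1\Big)\le4e^{-c/t},
\end{equation}
where $c$ depends only on $C$.

\paragraph{Unique continuation \cite{aron}.} Let $g$ be $C^2$ on a connected open set, and suppose that on each compact subset $|\Delta g|\le C(|g|+|\nabla g|)$. If $g$ vanishes on a non-empty open subset, then $g\equiv0$.

\section{Proofs}

We use three elementary lemmas from Appendix~\ref{app:aux}: equilibrium bounds (Lemma~\ref{lem:eq}), a family of cutoffs (Lemma~\ref{lem:cut}), and an averaging bound (Lemma~\ref{lem:avg}).

\subsection{Proof of Proposition~\ref{prop:probe}}\label{app:probe}

For a function $a$ on $\R^d$, define
\[
T_t[a]g(\eta)=\E_\eta[a(X_t)g(\eta_t)].
\]
Write $T_t^\zeta$ for the case $a(z)=e^{\ii\zeta\cdot z}$. Write $K_t^x$ for the case $a(z)=e^{\lambda\cdot z-t|\lambda|^2}$ with $\lambda=x/2t$. In particular, $K_t^0=P_t$.

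We regard each operator as a family indexed by $\cS$, with norm the supremum of the operator norms on $L^2(\pi)$. Let $\cA$ be the unital $C^*$-algebra generated by the $T_\delta^\zeta$, $\zeta\in\R^d$. Let $\cV$ be the closure of $\{T1:T\in\cA\}$ in the norm $\sup_\cS\|\cdot\|$. This is a closed linear space, invariant under $\cA$.

\begin{lemma}\label{lem:alg}
Every real element of $\cV$ is estimable. If $t>0$ is a rational multiple of $\delta$, then $K_t^x$ is a contraction in $\cA$, with adjoint $K_t^{-x}$.
\end{lemma}

\begin{proof}
Time reversal changes the sign of the displacement. Hence $(K_t^x)^*=K_t^{-x}$, and $(T_t^\zeta)_{t\ge0}$ is a semigroup of self-adjoint contractions. Thus $\cA$ is the closed span of the products $T_\delta^{\zeta_1}\cdots T_\delta^{\zeta_m}$. By the Markov property,
\[
\E\Big[\exp\Big(\ii\sum_{l=1}^m\zeta_l\cdot\Delta Y_l\Big)\,\Big|\,\eta_0\Big]=\big(T_\delta^{\zeta_1}\cdots T_\delta^{\zeta_m}1\big)(\eta_0)\prod_{l=0}^m\E\,e^{\ii(\zeta_l-\zeta_{l+1})\cdot\xi_0},
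\]
where $\zeta_0=\zeta_{m+1}=0$. The last product is known and non-zero. Dividing by it, and taking linear combinations and real parts, proves the first claim.

Let $I$ be the integral over $[0,t]$ of the drift of the tracer. Then $M=X_t-I$ is $\mathcal N(0,2t\,\mathrm{Id})$ and independent of $\eta_0$. By reversibility, $\hat M=-X_t-I$ has the same law and is independent of $\eta_t$. Since $X_t=(M-\hat M)/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:davies}
\big|\E[h(\eta_0)e^{\lambda\cdot X_t}g(\eta_t)]\big|\le\E\big[|h(\eta_0)|^2e^{\lambda\cdot M}\big]^{1/2}\,\E\big[|g(\eta_t)|^2e^{-\lambda\cdot\hat M}\big]^{1/2}=e^{t|\lambda|^2}\|h\|\|g\| .
\end{equation}
So $K_t^x$ is a contraction.

The operator $T_t^\zeta=(T_{t/2}^\zeta)^2$ is non-negative. When $t/\delta$ is rational, it therefore equals $(T_\delta^\zeta)^{t/\delta}$, which belongs to $\cA$. Next, \eqref{eq:davies} shows that for every $\gamma>0$,
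\[
\|T_t[a]\|_{\mathrm{op}}\le2^de^{td\gamma^2}\sup_z|a(z)|e^{-\gamma|z|_1}.
\]
If $\gamma>|\lambda|$, then $e^{\lambda\cdot z}$ is a limit of trigonometric polynomials in this weighted norm. To see this, cut it off smoothly, periodise with a large period, and apply Fej\'er's theorem. Hence $K_t^x\in\cA$.
\end{proof}

Moving the tracer by $x$ replaces $\eta$ by $\eta-x=(y_j-x)_j$. Define
\[
U_xg(\eta)=r_x(\eta)\,g(\eta-x),\qquad r_x=\exp\Big(-\frac12\sum_j\big(\phi(y_j-x)-\phi(y_j)\big)\Big).
\]
Since $r_x^2\pi$ is the translate of $\pi$ by $x$, the $U_x$ form a unitary group on $L^2(\pi)$. Its generator is $\mathcal D=-\sum_j\nabla_j+\frac12\sum_j\nabla\phi(y_j)$, which is skew-symmetric.

With $\Psi=e^{-\Phi/2}$ and $\Delta$ the Laplacian in all $N+1$ particles, we have $\cL g=(\Delta(\Psi g)-g\Delta\Psi)/\Psi$. Take $g=r_x=\Psi(\cdot-x)/\Psi$. The description of $u$ after \eqref{eq:u} then gives
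\begin{equation}\label{eq:Lr}
\cL r_x=v_x\,r_x .
\end{equation}

\begin{lemma}\label{lem:jump}
Let $x\in D$ and $\eps>0$. There is $C$ such that, for all $\tau>0$ and all bounded $g\in\operatorname{Dom}(\cE)$,
\[
\|K_\tau^xg-U_xg\|\le\eps\|g\|_\infty+C\sqrt\tau\,\big(\|g\|^2+\cE(g)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:cut}, with $\Sigma$ the segment $[-x,x]$ and $\pi(S>1/4)\le\eps^2/4$. Let $0\le\chi\le1$ be a smooth function of $S$, equal to $1$ for $S\le1/4$ and to $0$ for $S\ge1/2$. Both operators are contractions, so $(1-\chi)g$ contributes at most $\eps\|g\|_\infty$. It remains to treat $\chi g$. By density we may assume that $g\in C_c^\infty(\Omega)$ is real.

Let $\lambda=x/2\tau$ and $G_s=U_{sx/\tau}(\chi g)$ for $0\le s\le\tau$. On the support of $\chi$ no particle is near $\Sigma$. The supports of the $G_s$ therefore lie in a common compact subset of $\Omega$, and $\partial_sG=2\lambda\cdot\mathcal DG$. For $z\in[0,x]$, the function $\Gamma(\log r_z)(\eta)$ is bounded by $C$ when $\eta-z\in\operatorname{supp}\chi$. The product rule and the change of variables $\eta\mapsto\eta-z$ now give
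\[
\cE(G_s)\le C\big(\|g\|^2+\cE(g)\big).
\]

Let $\Omega'\Subset\Omega$ be a smooth domain containing these supports, and let $\sigma$ be its exit time. Put
\[
W_s(\eta)=\E_\eta\big[e^{\lambda\cdot X_s-s|\lambda|^2}(\chi g)(\eta_s);\ s<\sigma\big].
\]
The drift of the tracer is $\sum_j\nabla\phi(y_j)$, and its noise enters each $y_j$ with a minus sign. By the Girsanov and Feynman--Kac formulae, $W$ solves
\[
\partial_sW=\cL W+2\lambda\cdot\mathcal DW
\]
in $\Omega'$, with zero boundary values and $W_0=G_0$. Since $\mathcal D$ is skew-symmetric,
\[
\frac12\frac{\dd}{\dd s}\|W_s-G_s\|^2=-\cE(W_s,W_s-G_s)\le\frac14\cE(G_s).
\]
Integrate over $[0,\tau]$ and let $\Omega'\uparrow\Omega$. Then $W_\tau\to K_\tau^x(\chi g)$ almost everywhere, and Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:wait}
Let $x\in D$, and let $S$ be as in Lemma~\ref{lem:cut} with $x\in\Sigma$. There is $C$ such that, for all $t\le1$ and all bounded $g\in\operatorname{Dom}(\cE)$ vanishing on $\{S>1/2\}$,
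\[
\big\|t^{-1}(P_t-U_xP_tU_{-x})g-v_xg\big\|\le C\sqrt t\,\big(\|g\|_\infty+\cE(g)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
On $\{S<1\}$, the functions $\log r_x$ and $v_x$ and their carr\'es du champ are bounded by $C$. Let $\tilde\P_\eta$ be the law of the environment process started at $\eta-x$ and translated by $x$. This diffusion has generator $\cL+2\Gamma(\log r_x,\cdot)$ and is reversible with respect to $r_x^2\pi$. Moreover,
\[
U_xP_tU_{-x}g(\eta)=r_x(\eta)\,\tilde\E_\eta[(g/r_x)(\eta_t)].
\]
Let $\sigma$ be the first time at which $S\ge3/4$. On $\{\sigma>t\}$, Girsanov's theorem, It\^o's formula and \eqref{eq:Lr} give
\[
\frac{\dd\tilde\P_\eta}{\dd\P_\eta}=\frac{r_x(\eta_t)}{r_x(\eta_0)}\exp\Big(-\int_0^tv_x(\eta_s)\,\dd s\Big).
\]
Consequently,
\begin{align*}
(P_t-U_xP_tU_{-x})g(\eta)={}&\E_\eta\Big[\big(1-e^{-\int_0^tv_x(\eta_s)\dd s}\big)g(\eta_t);\ \sigma>t\Big]\\
&+\E_\eta[g(\eta_t);\ \sigma\le t]-r_x(\eta)\,\tilde\E_\eta[(g/r_x)(\eta_t);\ \sigma\le t].
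\end{align*}
Apply \eqref{eq:lz} to a smooth function of $S$ which equals $1$ for $S\le1/2$ and $0$ for $S\ge3/4$. It shows that the event $\{\sigma\le t,\ S(\eta_t)\le1/2\}$ has probability at most $4e^{-c/t}$ under the stationary law of either diffusion. By Jensen's inequality, the last two terms have norm at most $Ce^{-c/t}\|g\|_\infty$.

Let $v'$ be the product of $v_x$ with a smooth function of $S$ which equals $1$ for $S\le3/4$ and $0$ for $S\ge7/8$. Then $|v'|+\Gamma(v')\le C$. The first term equals $\E_\eta[\int_0^tv'(\eta_s)\,\dd s\ g(\eta_t)]$, up to an error of norm $C(t^2+e^{-c/t})\|g\|_\infty$. By \eqref{eq:spec}, this expectation differs from $tv'g=tv_xg$ by at most $Ct^{3/2}(\|g\|_\infty+\cE(g)^{1/2})$ in norm.
\end{proof}

\begin{lemma}\label{lem:fd}
If $x_1,\dots,x_q\in D$ and $G:\R^q\to\R$ is bounded and continuous, then $G(v_{x_1},\dots,v_{x_q})\in\cV$.
\end{lemma}

\begin{proof}
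We first show, by induction, that $\cV$ contains every finite product of factors $(v_x\pm\ii)^{-1}$ with $x\in D$. It contains the empty product. Suppose that it contains such a product $h$, and let $h'=h/(v_x\pm\ii)$.

Fix $\eps>0$. Take $S$ with $\pi(S>1/4)\le\eps^2$, where $\Sigma$ consists of $0$, $x$ and the points occurring in $h$. Let $\chi$ be the function of $S$ used in Lemma~\ref{lem:jump}, and set $g=\chi h'$. Then $|g|\le1$, $\cE(g)\le C$ and $\|U_{-x}g\|_\infty\le C$.

By Lemma~\ref{lem:wait}, we can fix a rational multiple $t$ of $\delta$ such that
\[
\|t^{-1}(P_t-U_xP_tU_{-x})g-v_xg\|\le\eps .
\]
The function $P_tU_{-x}g$ is bounded by $C$, and has energy at most $1/t$ by \eqref{eq:spec}. Lemma~\ref{lem:jump} thus provides a rational multiple $\tau$ of $\delta$ for which
\[
\|K_\tau^xP_tK_\tau^{-x}g-U_xP_tU_{-x}g\|\le\|(K_\tau^{-x}-U_{-x})g\|+\|(K_\tau^x-U_x)P_tU_{-x}g\|\le\eps t .
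\]
Both $t$ and $\tau$ are independent of the system. By Lemma~\ref{lem:alg},
\[
H=t^{-1}\big(P_t-K_\tau^xP_tK_\tau^{-x}\big)
\]
is a self-adjoint element of $\cA$. We have shown that $\|Hg-v_xg\|\le2\eps$. Since $(v_x\pm\ii)g=\chi h$, it follows that $\|(H\pm\ii)g-h\|\le3\eps$. The resolvent $(H\pm\ii)^{-1}$ is a contraction in $\cA$, and so
\[
\|h'-(H\pm\ii)^{-1}h\|\le\|h'-g\|+3\eps\le4\eps .
\]
As $(H\pm\ii)^{-1}h\in\cV$ and $\eps$ is arbitrary, $h'\in\cV$.

The Stone--Weierstrass theorem on $(\R\cup\{\infty\})^q$ now proves the lemma for compactly supported $G$. By Lemma~\ref{lem:cut}, the laws of the $v_{x_i}$ are tight over $\cS$. The general case follows by truncation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:probe}]
Partition $D$ into finitely many cells of diameter at most $s$, and choose a point $x_i$ in each. Let $V^s$ be the step function with values $\arctan v_{x_i}$. By Lemma~\ref{lem:fd}, $G(V^s)\in\cV$.

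Take $S$ with $\Sigma=\{0\}$. On $\{S<1\}$, the gradient of $x\mapsto v_x$ is bounded by a constant $C(\kappa')$ outside a bounded number of balls of radius $\kappa'$ around the particles, for each $\kappa'>0$. Hence $V^s\to V$ in $L^2(D)$ as $s\to0$, uniformly on this event and over $\cS$. The probability of the complement can be made arbitrarily small. Thus $G(V)\in\cV$, and Lemma~\ref{lem:alg} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}\label{app:rigid}

In this subsection $\omega=\{y_1,\dots,y_q\}$ is a set of distinct points of $\R^d$, and $u$ is its field \eqref{eq:u}. ``Almost every'' refers to Lebesgue measure on $(\R^d)^q$. For a unit vector $e$, let
\[
h_\phi(e)=\max\{e\cdot z:z\in\operatorname{supp}\phi\},\qquad h_\omega(e)=\max_je\cdot y_j .
\]
The function $h_\phi$ is even and strictly positive. For $0<s<h_\phi(e)$, the half-space $\Pi_{e,s}=\{z:e\cdot z>h_\phi(e)-s\}$ does not contain the origin, and $\phi$ does not vanish identically on it.

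\begin{lemma}\label{lem:supp}
If $\omega\ne\emptyset$, then $\max\{e\cdot x:x\in\operatorname{supp}u\}=h_\phi(e)+h_\omega(e)$ for every $e$.
\end{lemma}

\begin{proof}
The upper bound is clear from \eqref{eq:u}. For the lower bound, continuity in $e$ allows us to assume that $e\cdot y_j$ is largest for a single index $j$. For small $s$, only this point contributes to $u$ on $y_j+\Pi_{e,s}$, and there
\[
u(y_j+z)=\big(2\Delta\psi+b_j\cdot\nabla\psi\big)(z)/\psi(z).
\]
Suppose that this vanishes on $\Pi_{e,s}$. Since $\psi-1$ vanishes for $|z|>R$, unique continuation gives $\psi=1$ on $\Pi_{e,s}$, a contradiction. So $\operatorname{supp}u$ meets $y_j+\Pi_{e,s}$ for every small $s$.
\end{proof}

The next lemma shows that particles cannot hide in a region where the field is flat.

\begin{lemma}\label{lem:flat}
For almost every $\omega$, there is no $j$ such that $u$ is constant on $B(y_j,3R)\setminus\omega$.
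\end{lemma}

\begin{proof}
Fix $y_2,\dots,y_q$ and $a\in\mathbb Q^d$. Let $E$ be the set of $y_1\in B(a,R/4)$ for which $u$ is constant on $B(a,11R/4)\setminus\omega$. By symmetry and Fubini's theorem, it suffices to show that $E$ is null.

For $|x-a|>9R/4$, the value $u(x)$ does not depend on $y_1\in B(a,R/4)$. So the constant is the same for all $y_1\in E$, and hence so is the whole function $u$. Suppose that $E$ has positive measure, and let $y_1\in E$ be a density point. For each $x\notin\omega$, the value $u(x)$ is a $C^1$ function of $y_1$ which is constant on $E$. Its gradient at the density point therefore vanishes.

Let $\partial$ denote the derivative with respect to the first coordinate of $y_1$. Put $g=\partial\phi/\partial z_1$ and $c_j=-\frac12\partial b_j$. Differentiating \eqref{eq:u} gives
\begin{equation}\label{eq:diff}
\Delta g(x-y_1)+\mathsf b(x)\cdot\nabla g(x-y_1)+\sum_jc_j\cdot\nabla\phi(x-y_j)=0,\qquad x\notin\omega,
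\end{equation}
where
\[
\mathsf b(x)=\frac12\Big(b_1-\nabla\phi(x-y_1)-\sum_j\nabla\phi(x-y_j)\Big)
\]
is continuous off $\omega$. Since $\sum_jb_j=0$, we also have $\sum_jc_j=0$.

Suppose that $c_j\ne0$ for some $j\ne1$. Among these indices, choose $j$ with $|y_j-y_1|$ largest, and let $e$ be the direction of $y_j-y_1$. Then $e\cdot y_j>e\cdot y_k$ for $k=1$ and for every other $k$ with $c_k\ne0$. For small $s$, equation \eqref{eq:diff} on $y_j+\Pi_{e,s}$ reduces to $c_j\cdot\nabla\phi=0$ on $\Pi_{e,s}$. From any point of $\Pi_{e,s}$, one of the two half-lines in the directions $\pm c_j$ stays in $\Pi_{e,s}$. It eventually leaves the support of $\phi$. Hence $\phi=0$ on $\Pi_{e,s}$, a contradiction.

Thus all the $c_j$ vanish. The set $\R^d\setminus\omega$ is connected, and $g$ has bounded support. Unique continuation applied to \eqref{eq:diff} gives $g\equiv0$. Then $\phi\equiv0$, which is excluded by \eqref{eq:ss}.
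\end{proof}

\begin{lemma}\label{lem:twin}
Fix $\phi\in\Theta$. For almost every $\omega\subset B_{22R}$, if $V\in\cT_\theta$ for some $\theta\in\Theta$, then $\theta=\phi$.
\end{lemma}

\begin{proof}
Discard the null set of Lemma~\ref{lem:flat}. Discard also those $\omega$ for which $y_i-y_j=y_k-y_l$ for four distinct indices. Suppose that
\[
u-u(0)=p_\theta(\cdot-a_+)+p_\theta(\cdot-a_-)\quad\text{almost everywhere on }D .
\]
Then, away from $\omega$, the field $u$ is constant on the part of $D$ outside the two closed balls of radius $2R$ around $\pm z_*$. By Lemma~\ref{lem:flat}, $\omega$ splits into groups $\omega_\pm\subset B(\pm z_*,5R)$ and a group contained in $\{|y|>17R\}$.

These groups are more than $2R$ apart, so $u$ is the sum of their fields. The three fields are supported in the disjoint sets $B(\pm z_*,6R)$ and $\{|x|>16R\}$. Hence $u(0)=0$, and the field of $\omega_\pm$ is $p_\theta(\cdot-a_\pm)$.

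Apply Lemma~\ref{lem:supp} to $\theta$ and a single point, and then to $\phi$ and $\omega_\pm$. It shows that $\omega_\pm\ne\emptyset$ and
\[
h_\phi(e)+h_{\omega_\pm}(e)=h_\theta(e)+e\cdot a_\pm\quad\text{for all }e .
\]
So the convex hulls of $\omega_+$ and $\omega_-$ are translates of each other. If they had two vertices, we would obtain a relation $y_i-y_j=y_k-y_l$. Therefore $\omega_+$ is a single point $y$.

Since $h_\phi$ and $h_\theta$ are even, the last display gives $y=a_+$, and so $p_\phi=p_\theta$. The difference $g=e^{-\phi/2}-e^{-\theta/2}$ then solves $2\Delta g=p_\phi g$ on $\R^d\setminus\{0\}$, and vanishes for $|z|>R$. By unique continuation, $\phi=\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $E_q(\phi,\alpha)\subset B_{22R}^q$ be the set of $q$-point configurations which belong to the event in the statement. By Lemma~\ref{lem:eq}(iii), it suffices to show that $\operatorname{Leb}E_q(\phi,\alpha)\to0$ as $\alpha\to0$, uniformly in $\phi$, for each $q$. By compactness, we need only consider sequences $\phi_n\to\phi$ and $\alpha_n\to0$.

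Fix $\omega$ with $0\notin\omega$. By dominated convergence, $V\in L^2(D)$ depends continuously on the potential, and the elements of $\cT_\theta$ depend continuously on $(\theta,a_+,a_-)$. Suppose that $\omega\in E_q(\phi_n,\alpha_n)$ for infinitely many $n$. Passing to a subsequence, we find that under the potential $\phi$ we have $V\in\cT_\theta$ for some $\theta$ with $\dist(\theta,\phi)\ge\eps$. By Lemma~\ref{lem:twin}, such $\omega$ form a null set. The reverse Fatou lemma gives $\operatorname{Leb}E_q(\phi_n,\alpha_n)\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rec}}\label{app:rec}

\emph{Step 1: a local Poincar\'e inequality.} We claim that for each $\beta>0$ there is $C$ such that, for all $h\in\operatorname{Dom}(\cE)$ with $0\le h\le1$,
\begin{equation}\label{eq:poinc}
\int h\,\dd\pi\le\beta+C\int_Ah\,\dd\pi+C\,\cE(h)^{1/2}.
\end{equation}
Choose $\ell\ge30R$ so that the bound in Lemma~\ref{lem:eq}(iv) is at most $\beta/3$.

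Suppose first that $L>2\ell+2R$. Let $\Omega_q$ be the set of $q$-tuples of distinct points of $B_\ell\setminus\{0\}$. It is open and connected. By Lemma~\ref{lem:eq}, there are an integer $m$ and compact sets $\mathcal K_q\subset\Omega_q$ such that the following hold with probability at least $1-\beta$:
\[
q:=\mathsf n(B_\ell)\ge2,\qquad\mathsf n(B_{\ell+R})\le m,\qquad\text{the particles in $B_\ell$ form a tuple in }\mathcal K_q .
\]
For $2\le q\le m$, the event $A$ contains a non-empty open subset of $\Omega_q$. Choose a smooth connected domain $O_q\Subset\Omega_q$ which contains $\mathcal K_q$ and meets this subset. The Poincar\'e inequality on $O_q$ gives, for Lebesgue measure,
\[
\int_{O_q}h\le C\int_{O_q\cap A}h+C\int_{O_q}|\nabla h| .
\]

Now condition on the labels of the particles in $B_\ell$ and on the positions of the others, and suppose that $q\ge2$ and $\mathsf n(B_{\ell+R})\le m$. On $O_q$, the inner particles stay a fixed distance away from each other, from the tracer and from $\partial B_\ell$. They interact with at most $m$ outer particles. Hence the ratio of any two values of the conditional density on $O_q$ is at most $C$. The last inequality therefore holds for the conditional law as well. Integrating over the conditioning and applying Cauchy--Schwarz gives \eqref{eq:poinc}.

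If $100R\le L\le2\ell+2R$, then $N$ takes finitely many values. Rescale to the unit torus. The density of $\pi$ is bounded above, by Lemma~\ref{lem:eq}(i) and \eqref{eq:ss}. It is bounded below on each compact subset of $\Omega$, and the Lebesgue measure of $A$ is bounded below. The same argument applies without conditioning, using one smooth connected domain $O\Subset\Omega$ whose complement has sufficiently small measure.

\emph{Step 2: $A$ can be reached from most states.} Fix a multiple $t=m\delta$ of $\delta$ such that $Ct^{-1/2}\le\beta$, and let $c'=\beta/C$. Set $E=\{P_t\one_A<c'\}$ and $h=P_t\one_E$. By \eqref{eq:poinc}, \eqref{eq:spec} and the symmetry of $P_t$,
\[
\pi(E)\le\beta+C\int_EP_t\one_A\,\dd\pi+Ct^{-1/2}\le3\beta .
\]

\emph{Step 3: time averages.} By stationarity and Markov's inequality, with probability at least $1-6\beta$ at most half of the states $\eta_{l\delta}$, $l<n$, lie in $E$. On this event $n^{-1}\sum_{l<n}P_t\one_A(\eta_{l\delta})\ge c'/2$. By Lemma~\ref{lem:avg}, this average differs from $n^{-1}\sum_{l<n}\one_A(\eta_{(l+m)\delta})$ by $O(n^{-1/2})$ in $L^2$. Shifting the index by $m$ changes the latter by at most $m/n$. For $n\ge n_0$, the frequency of $A$ is thus at least $c'/4$ with probability at least $1-7\beta$. Replacing $\beta$ by $\beta/7$ proves the proposition.\qed

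\subsection{Proofs of the Main Results}\label{app:main}

If $f$ satisfies \eqref{eq:est} with error $\beta$, then stationarity and Lemma~\ref{lem:avg} give
\begin{equation}\label{eq:track}
\Big(\E\Big|\frac1n\sum_{l<n}\big(f(\Delta Y_{l+1},\dots,\Delta Y_{l+m})-F(\eta_{l\delta})\big)\Big|^2\Big)^{1/2}\le\beta+2\|f\|_\infty\sqrt{\frac{2m+1}n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take $c$ from Proposition~\ref{prop:rec} with failure probability $\eps/3$, and set $\beta=c\eps/(100k_*)$. Call an index $k$ \emph{far} if $\dist(\theta_k,\phi)>\eps$. Every $\theta\in\Theta_k$ then satisfies $\dist(\theta,\phi)\ge\eps/2$. By Proposition~\ref{prop:rigid}, we can choose $\alpha$ so that $\int F_k\,\dd\pi\le\beta$ for all far $k$, in every system. By Proposition~\ref{prop:probe}, we can choose $f_k$ satisfying \eqref{eq:est} for $F_k$ with error $\beta$.

Let $\bar F_k^n=n^{-1}\sum_{l<n}F_k(\eta_{l\delta})$. For $n\ge n_0$, the right-hand side of \eqref{eq:track} is at most $2\beta$. By Markov's inequality, the following three statements hold outside an event of probability $\eps/3+16k_*\beta/c+8k_*\beta/c<\eps$:
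\begin{itemize}
\item the frequency of $A$ is at least $c$;
\item $|\bar f_k^{\,n}-\bar F_k^n|\le c/8$ for all $k$;
\item $\bar F_k^n\le c/8$ for all far $k$.
\end{itemize}
There is an index $k$ with $\phi\in\Theta_k$. It is not far, and $F_k\ge\one_A$. Hence, with probability at least $1-\eps$,
\begin{equation}\label{eq:sep}
\max_{k\text{ not far}}\bar f_k^{\,n}\ge c/2\qquad\text{and}\qquad\bar f_k^{\,n}\le c/4\ \text{ for all far }k .
\end{equation}
On this event $\dist(\theta^{(n)},\phi)\le\eps$.

(ii) Divide the data into consecutive epochs. In epoch $i$, run the algorithm of part (i) with $\eps=2^{-i}$ and $\rho=i$ for the corresponding $n_0$ steps. Let $\hat\phi_n$ be the output of the last epoch completed by time $n$, and a fixed element of $\Theta$ before the first is completed. The increments are stationary, so part (i) applies to each epoch. For systems in $\cS(\rho)$ and $i_0\ge\rho$, the probability that some epoch $i\ge i_0$ has error larger than $2^{-i}$ is at most $2^{1-i_0}$.
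\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Let $\eps<\dist(\phi,\phi')/2$ and $n=n_0$. The event \eqref{eq:sep} is a closed set of increment sequences. By the portmanteau theorem, it has $Q$-probability at least $1-\eps$. The corresponding event for $\phi'$ has $Q'$-probability at least $1-\eps$. Every index is far for at least one of the two potentials, so the two events are disjoint. As $\eps$ is arbitrary, $Q$ and $Q'$ are mutually singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $O$ be the intersection of $B_R$ with a finite union of dyadic cubes. We first show that $\one\{\mathsf n(O)=0\}\in\cV$. Take $S$ and $\kappa$ from Lemma~\ref{lem:cut} with $\Sigma=\partial O\cup\{0\}$, and work on $\{S<1\}$.

If $\mathsf n(O)=0$, then all particles are at distance at least $\kappa$ from $O$, so $|v_x|\le C_1$ for $x\in O$. If instead $y_j\in O$, then \eqref{eq:u} gives, for $0<|x-y_j|<\kappa/2$,
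\[
v_x\ge p_\phi(x-y_j)-C\big(1+|\nabla\phi(x-y_j)|\big).
\]
By Assumption~\ref{ass:core}, there is $\kappa'>0$ such that this exceeds $C_1+1$ whenever $0<|x-y_j|\le\kappa'$. Let $x_1,\dots,x_q$ be a $\kappa'$-net of $O$. Almost surely on $\{S<1\}$,
\[
\one\{\mathsf n(O)=0\}=\Big(1-\big(\max_iv_{x_i}-C_1\big)_+\Big)_+ .
\]
The right-hand side belongs to $\cV$ by Lemma~\ref{lem:fd}, and $\pi(S\ge1)$ is arbitrarily small. This proves the claim.

These indicators are closed under products. So $\cV$ contains every function which depends only on which dyadic cubes of a given generation are occupied by $\eta\cap B_R$. The corresponding $\sigma$-fields increase to the Borel $\sigma$-field on finite subsets of $B_R$. By martingale convergence under the unit Poisson law, $F$ is an almost everywhere limit of such functions, all bounded by $\|F\|_\infty$. By Lemma~\ref{lem:eq}(iii), the convergence holds in $L^2(\pi)$ uniformly over $\cS$. Hence $F\in\cV$, and $F$ is estimable. The last assertion follows from \eqref{eq:track}.
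\end{proof}

\section{Auxiliary Lemmas}\label{app:aux}

Inequality \eqref{eq:ss} also holds on the torus. To see this, apply it to many periodic copies of a configuration and divide by the number of copies.

\begin{lemma}\label{lem:eq}
The following bounds hold uniformly over $\cS$. In (iii) and (iv), we assume that $L>2\ell+2R$.
\begin{enumerate}
\item[(i)] $Z_{q+1}\ge cL^dZ_q$ for $0\le q\le N$.
\item[(ii)] $\int\mathsf n(B(z,1))\,\dd\pi\le C$ for every $z$.
\item[(iii)] Let $E$ be a measurable family of finite subsets of $B_\ell$, and let $E_q\subset B_\ell^q$ be its $q$-point part. For every $m\ge1$,
\[
\pi(\eta\cap B_\ell\in E)\le C_\ell/m+C_{\ell,m}\sum_{q\le m}\operatorname{Leb}(E_q),
\]
where $\operatorname{Leb}(E_0)=\one\{\emptyset\in E\}$.
\item[(iv)] If $\ell\ge30R$, then $\pi(\mathsf n(B_\ell)\le1)\le C\ell^{-d}$, with $C$ independent of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
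(i) Fix $q\le\rho L^d$ particles. The points within distance $\kappa$ of one of them have volume at most $\rho L^d|B_\kappa|$. The points with more than $m$ of them within distance $R$ have volume at most $\rho L^d|B_R|/m$. Choose $\kappa$ and $m$ so that each volume is at most $L^d/4$. Inserting a particle anywhere else costs energy at most $C$.

(ii) By Jensen's inequality and (i), $e^{\E\Phi}\le\E e^{\Phi}=L^{d(N+1)}/Z_{N+1}\le c^{-(N+1)}$. So by \eqref{eq:ss}, the expected number of pairs at distance at most $1$ is at most $CN$. Partition the torus into equal cubes of diameter between $1/2$ and $1$, with occupation numbers $n_r$. Then $\E\sum_rn_r^2\le CN$. By Cauchy--Schwarz, the number of pairs $(i,j)$ with $x^j-x^i\in B(z,1)$ is at most $C\sum_rn_r^2$. Exchangeability gives (ii).

(iii) By (ii), $\pi(\mathsf n(B_{\ell+R})>m)\le C_\ell/m$. On the complementary event, suppose that $\mathsf n(B_\ell)=q$. The terms of $\Phi$ which involve the tracer or these $q$ particles sum to at least $-Cm^2$. Integrating over the other particles bounds the contribution of $E_q$ by
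\[
N^qe^{Cm^2}\operatorname{Leb}(E_q)\,L^dZ_{N-q}/Z_{N+1}.
\]
By (i), this is at most $C_{\ell,m}\operatorname{Leb}(E_q)$.

(iv) Let $q\in\{0,1\}$, and define
\[
I=L^dZ_{N+1}^{-1}\int\one\{\text{exactly $q$ of $y_2,\dots,y_N$ lie in }B_\ell\}\,e^{-\Phi(0,y_2,\dots,y_N)}\,\dd y_2\cdots\dd y_N .
\]
The particle $y_1$ can be inserted at no energy cost in a subset of $B_{\ell-R}$ of volume at least $c\ell^d$. Hence
\[
cN\ell^dI\le(q+1)\,\pi(\mathsf n(B_\ell)=q+1)\le2 .
\]
Let $\Phi_j$ be the interaction energy of particle $j$ with all the others, including the tracer. By exchangeability,
\[
\int\one\{\mathsf n(B_\ell)=q\}\sum_{j:\,y_j\notin B_\ell}e^{\Phi_j}\,\dd\pi\le NL^dI .
\]
On $\{\mathsf n(B_\ell)=q\}$, let $\omega$ be the set of particles outside $B_\ell$. Let $a$ range over the $q+1$ particles inside, including the tracer. Then
\[
\sum_{j:\,y_j\notin B_\ell}\Phi_j=\sum_a\Phi(\omega\cup\{a\})+(1-q)\Phi(\omega)\ge-2C_0(N+1).
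\]
There are at least $N/2$ terms on the left, so Jensen's inequality gives $\sum_{j:\,y_j\notin B_\ell}e^{\Phi_j}\ge cN$. Therefore $\pi(\mathsf n(B_\ell)=q)\le CL^dI\le C\rho\,\ell^{-d}$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\Sigma\subset B_{21R}$ be a compact Lebesgue-null set containing $0$, and let $\eps>0$. There are constants $m,\kappa,C>0$ and, for each system, a smooth function $S\ge0$ of $(y_1,\dots,y_N)$ such that $\pi(S>1/4)\le\eps$ and the following hold on $\{S<1\}$:
\begin{enumerate}
\item[(i)] $\Gamma(S)\le C$ and $\mathsf n(B_{23R})\le m$;
\item[(ii)] the particles in $B_{23R}$ are at distance at least $\kappa$ from each other and from $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi$ be the periodisation of $\exp(-\sqrt{1+|y|^2})$, so that $|\nabla\varpi|\le\varpi$. For $\kappa<1/2$, take smooth functions $a_0,a_1,a_2$ with values in $[0,1]$ such that:
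\begin{itemize}
\item $a_0=1$ on $B_{23R}$, and $a_0$ is supported in $B_{24R}$;
\item $a_1=1$ within distance $\kappa$ of $\Sigma$, and $a_1=0$ beyond distance $2\kappa$;
\item $a_2=1$ on $B_\kappa$, and $a_2$ is supported in $B_{2\kappa}$.
\end{itemize}
Set
\[
S=\frac1M\sum_j\varpi(y_j)+\sum_ja_1(y_j)+\sum_{j\ne k}a_0(y_j)a_0(y_k)a_2(y_j-y_k).
\]
On $\{S<1\}$, property (ii) holds and $\mathsf n(B_{24R})\le CM$. It follows that $\sum_j|\nabla_jS|$ is bounded there, which gives (i).

By Lemma~\ref{lem:eq}(ii), the first term of $S$ has mean at most $C/M$. Choose $M$ so that it exceeds $1/4$ with probability at most $\eps/2$. By Lemma~\ref{lem:eq}(iii), the probability that the other two terms do not both vanish tends to zero with $\kappa$, uniformly over $\cS$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $\mathcal F_l$ be generated by the particle paths up to time $l\delta$ and by $\xi_0,\dots,\xi_{l-1}$. Suppose that $J_l$ is $\mathcal F_{l+m+1}$-measurable, with $|J_l|\le M$ and $\E[J_l\mid\mathcal F_l]=0$. Then
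\[
\E\Big|\frac1n\sum_{l<n}J_l\Big|^2\le\frac{(2m+1)M^2}n .
\]
\end{lemma}

\begin{proof}
The variables $J_l$ and $J_{l'}$ are orthogonal whenever $|l-l'|>m$.
\end{proof}

\end{document}
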